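\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\E}{{\mathbf E}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\large\bf ON THE FRACTION OF ERRORS CORRECTED\\ BY TWO-WAY CODES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}\normalsize
A message is sent over a $q$-ary channel that can be used in both
directions, in a fixed order. An adversary changes some of the symbols,
and may change the feedback symbols too. The largest correctable
fraction $\alpha_q$ of all symbols is investigated. For large alphabets
it is found to first order: $\alpha_q=1/2-3/(8q)+O(q^{-3/2})$, against
$1/2-1/(2q)$ for one-way codes. This value is attained at positive rate,
with a single feedback message sent near the middle of the block. The
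same method beats the Plotkin bound over every alphabet. In the binary
case it corrects the fraction $0.255$ (the best earlier value was
$0.25001$).
\end{quotation}

\vskip 0.7cm

\begin{center}
{\large\bf \S\,1. Introduction and main result}
\end{center}

In this paper the method of Burnashev and Yamamoto \cite{BY} for the
Gaussian channel with noisy feedback is carried over to adversarial
errors. We consider an alphabet $Q$ of $q\ge2$ letters. The transmitter
holds one of $M$ messages. A \emph{two-way code} (or interactive
error-correcting code) of length $n$ consists of $n$ rounds, each of
which is declared in advance to be forward or backward. In a forward
round the transmitter sends one letter, determined by its message and the
letters it has received so far. In a backward round the receiver sends
one letter, determined by the letters it has received so far. After round
$n$ the receiver names a message.

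An adversary, who knows the code and the message, may replace letters in
both directions. The code \emph{corrects the fraction $\alpha$} if the
receiver's decision is right whenever at most $\alpha n$ letters in total
are replaced. Thus the feedback is unreliable, and it also enlarges the
adversary's budget. We are interested in
$$
\alpha_q=\sup\{\alpha:\ \text{for every $M$ some two-way code with $M$
messages corrects the fraction $\alpha$}\}.
$$

Denote $\lambda=1-1/q$. Without backward rounds the corresponding
threshold is the Plotkin value $\lambda/2$ \cite{Pl}. If the feedback is
noiseless and is not counted in the length, the threshold is $1/3$ for
$q=2$ \cite{Ber,Zig} and $1/2$ for $q\ge3$ \cite{ADL}. Those strategies
need the transmitter to know what the receiver has seen. Whether feedback
exposed to the adversary is of any use against errors was asked in
\cite{HKV} and in \cite{GKZ}, where the bound $\alpha_2\le2/7$ was also
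proved.

Efremenko, Kol, Saxena and Zhang \cite{EKSZ} showed that it is of use.
They constructed binary codes of positive rate, with one message of the
receiver, that go beyond $1/4$. Gupta and Zhang \cite{GZ} singled out the
optimal fraction as a major question and improved the upper bound.
Together these results give
\begin{equation}\label{known}
\frac14+10^{-5}\le\alpha_2\le\frac{13}{47}\approx0.2766 .
\end{equation}
For $q\ge3$ we know of no earlier bounds other than the obvious ones,
$\lambda/2\le\alpha_q\le1/2$.

Let us describe what is taken from \cite{BY}. There the code is changed
at one fixed switching moment, so as to move a few most probable messages
apart. The transmitter selects these messages from its own noisy
observation. The two parties never agree on the new code, and the decoder
takes into account every code that the transmitter could have used. We
keep all these features. As in \cite{EKSZ}, the receiver speaks only
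once. (For list decoding followed by a few rounds of noiseless feedback,
see \cite{BEKSZ}.)

One thing has to be done differently. In \cite{BY} the selected messages
get a fresh simplex code. An adversary who wants to confuse two messages
may present them with different feedback, and then a fresh code gains
nothing. In our method every message keeps its basic codeword and moves
away from the basic codewords of its rivals, the more strongly the better
it has heard their names. Then the distance grows even if only one of the
two messages hears the truth. The harm done by forged feedback turns out
to be of a smaller order than this gain.

The aim of the paper is to determine how much interaction gains over
large alphabets, and to improve the lower bound in \eqref{known}. The
main result is the following.

\medskip

{T h e o r e m}. 1) {\it For every $q\ge2$}
\begin{equation}\label{upper}
\alpha_q\le\frac{(q-1)(2q-1)}{q(4q-3)}\le\frac12-\frac{3}{8q},
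\end{equation}
{\it and as $q\to\infty$}
\begin{equation}\label{main}
\alpha_q=\frac12-\frac{3}{8q}+O\bigl(q^{-3/2}\bigr).
\end{equation}

2) {\it For every $q\ge2$ we have $\alpha_q>\lambda/2$.}

3) {\it For the binary alphabet $\alpha_2>0.255$.}

{\it All lower bounds are attained by codes of length $n=O(\ln M)$ (for
fixed $q$) in which the receiver sends a single block.}

\medskip

The Plotkin value falls short of the noiseless-feedback threshold $1/2$
by $1/(2q)$. By \eqref{main}, for large $q$ interaction recovers exactly
one quarter of this loss, and further exchanges do not recover more. For
$q=2$ the gain over $1/4$ is $500$ times the gain in \eqref{known}.

{\it Remark} 1. The exact value of $\alpha_q$ for a fixed $q$ is not
found here. In particular, the binary problem remains open, now with
$0.255<\alpha_2\le13/47$. The codes are obtained by random choice, and no
efficient decoding is claimed.

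We identify the letters of $Q$ with the vertices of a regular simplex
centred at the origin and inscribed in the unit sphere (for $q=2$, with
$\pm1$). Then $\ip{\beta}{\gamma}$ equals $1$ for equal letters and
$-1/(q-1)$ for different ones. For $\bs w,\bs w'\in Q^m$ put
$\ip{\bs w}{\bs w'}=m^{-1}\sum_i\ip{w_i}{w'_i}$. This is an inner product
in which all words have norm $1$, and the Hamming distance is
$d(\bs w,\bs w')=\lambda m(1-\ip{\bs w}{\bs w'})$. The triangle
inequality for $d$ takes the form
\begin{equation}\label{tri}
\ip{\bs y}{\bs w}+\ip{\bs y}{\bs w'}\le1+\ip{\bs w}{\bs w'}.
\end{equation}

A \emph{scenario} is a triple $(x,\bs y,\bs z)$, where $x$ is the
message, $\bs y$ is the word of all letters delivered to the receiver,
and $\bs z$ is the word of all letters delivered to the transmitter.
Every such triple determines all letters sent, and hence the number of
errors. We write $\xi_+=\max\{\xi,0\}$.

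The method is described in \S\,2, and in \S\,3 its analysis is reduced to
one letter. The lower bounds are proved in \S\,4 and the upper bound in
\S\,5.

\begin{center}
{\large\bf \S\,2. Transmission/decoding method}
\end{center}

We need two standard facts. Let $\Gamma$ be a finite set and $D\ge2$. An
indexed family of words in $\Gamma^m$ is called
\emph{$(D,\eps)$-uniform} if the following holds for any $k\le D$ words
with distinct indices. When they are written as rows, the empirical
distribution of the $m$ columns is within total variation distance $\eps$
of the uniform distribution on $\Gamma^k$.

\medskip

L e m m a \,1. {\it There is $C=C(\Gamma,D,\eps)$ such that for all
$N\ge2$ and $m\ge C\ln N$ a $(D,\eps)$-uniform family of $N$ words in
$\Gamma^m$ exists.}

P r o o f. Choose all letters independently and uniformly. Fix $k\le D$
indices and a subset of $\Gamma^k$. By Hoeffding's inequality \cite{Ho},
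the frequency of this subset among the columns exceeds its probability by
more than $\eps$ with probability at most $e^{-2\eps^2m}$. There are at
most $DN^D2^{|\Gamma|^D}$ such choices, and the union bound applies.
\qquad$\Box$

\medskip

The second fact consists of bounds of Johnson type.

\medskip

L e m m a \,2. {\it Let $\delta>0$, $\eps\le\delta^2/4$ and
$K=2/\delta^2$. Given a $(D,\eps)$-uniform family in $Q^m$ and a word
$\bs y\in Q^m$, let $\bs w_1,\dots,\bs w_k$ be all members of the family
with $\ip{\bs y}{\bs w_i}\ge\delta$. Then}:

a) {\it $k\le K$ and $\sum_i\ip{\bs y}{\bs w_i}^2\le1+2\eps K$;}

b) {\it if $q\ge4$, $\delta=2/\sqrt q$ and $\eps\le1/(3q)$, then
$k<\sqrt q$ and $\sum_i\ip{\bs y}{\bs w_i}<2$.}

P r o o f. Two members of the family agree in a fraction of positions
that is within $\eps$ of $1/q$. So their inner product is at most $2\eps$
in absolute value.

a) We have $k^2\delta^2\le\|\sum_i\bs w_i\|^2\le k+2\eps k^2$, whence
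$k\le K$. The sum of squares does not exceed the largest eigenvalue of
the Gram matrix of $\{\bs w_i\}$, which is at most $1+2\eps K$.

b) The value $\ip{\bs y}{\bs w_i}$ is at most the fraction of positions
where $\bs y$ and $\bs w_i$ agree. Hence, by inclusion--exclusion, for
$j\le\min\{k,\lceil\sqrt q\,\rceil\}$
$$
\sum_{i=1}^{j}\ip{\bs y}{\bs w_i}\le1+\binom j2\Bigl(\frac1q+\eps\Bigr)
<1+\frac{q+\sqrt q}{2}\cdot\frac{4}{3q}\le2 .
$$
For $j=\lceil\sqrt q\,\rceil$ the left side would be at least
$j\delta\ge2$. Therefore $k<\sqrt q$, and we may take $j=k$.
\qquad$\Box$

\medskip

{\bf Parameters}. The $n$ rounds are divided into a forward phase I, a
backward phase II and a forward phase III. Their lengths are $a_1n$, $bn$
and $a_2n$, where $a_1,b,a_2>0$ and $a_1+b+a_2=1$. We ignore the rounding
of these lengths, which affects the scores defined below by $O(1/n)$. We
also fix:

-- a threshold $\delta>0$, an accuracy $\eps\le\delta^2/4$, and
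$K=2/\delta^2$;

-- a number $L$; a \emph{list} is an ordered set $\Lambda$ of at most $L$
messages;

-- coefficients $g_\Lambda(x,j)\ge0$, defined for a list $\Lambda$ and
messages $x,j$, which vanish unless $j\in\Lambda\setminus\{x\}$.

Let $\Omega$ be a finite set with $|\Omega|\ge q/\eps$, and let
$D\ge2+2KL$ be an integer. We take three $(D,\eps)$-uniform families
$$
\{\bs c_x\}\subset Q^{a_1n},\qquad \{\bs f_\Lambda\}\subset Q^{bn},\qquad
\{(\bs e_x,\bs\omega_x)\}\subset(Q\times\Omega)^{a_2n}.
$$
The first and the third are indexed by messages, and the second by lists.
There are at most $(M+1)^L$ lists, and the numerical parameters will not
depend on $M$. So by Lemma 1 the length $n=O(\ln M)$ suffices.

\medskip

{\bf Transmission}. {\sl Phase I}. The transmitter sends $\bs c_x$, and
the receiver gets a word $\bs y'$.

{\sl Phase II}. The receiver forms a list $\Lambda=\Lambda(\bs y')$ of
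the messages $j$ with the largest values $\ip{\bs y'}{\bs c_j}$ (the
exact rule is chosen in \S\,4) and sends $\bs f_\Lambda$. The transmitter
gets a word $\bs z$. It does not try to decide which list was sent. Call
a list $\Lambda'$ \emph{heard} if
$\ip{\bs z}{\bs f_{\Lambda'}}\ge\delta$. The transmitter gives every
message $j$ the weight
\begin{equation}\label{weights}
r_j=\max_{\Lambda'\ \rm heard}\ \ip{\bs z}{\bs f_{\Lambda'}}\,
g_{\Lambda'}(x,j),
\end{equation}
with $r_j=0$ if no list is heard. By Lemma 2 at most $K$ lists are heard,
so at most $KL$ weights are nonzero. Note that $r_x=0$.

{\sl Phase III}. Every position is treated separately. Let $e_j$ be the
letter of the basic codeword $\bs e_j$ in this position. Define the
\emph{load} of a letter $\gamma\in Q$ as
$$
\ell(\gamma)=\sum_{j:\ e_j=\gamma}r_j .
$$
Consider the random letter $X$ with the distribution
\begin{equation}\label{rule}
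\PP(X=\gamma)=\frac{\min\{1,(\ell(e_x)-\ell(\gamma))_+\}}{q-1},\qquad
\gamma\ne e_x,
\end{equation}
and $X=e_x$ with the remaining probability. In other words, another
letter is proposed at random and may be accepted if it is less loaded,
much as in the Metropolis algorithm.

The code has to be deterministic. For every distribution on $Q$ we
therefore fix a map $\Omega\to Q$ that carries the uniform distribution
to within total variation distance $q/|\Omega|\le\eps$ of it. The
transmitter applies the map belonging to \eqref{rule} to the current
letter of $\bs\omega_x$ and sends the result. Denote the word sent in
phase III by $\bs X(x,\bs z)$, and the word received by $\bs y''$.

\medskip

{\bf Decoding}. Let $\bs y=(\bs y',\bs y'')$. The scenario
$(x,\bs y,\bs z)$ contains $\lambda n(1-S)$ errors, where
\begin{equation}\label{score}
S=a_1\ip{\bs y'}{\bs c_x}+b\ip{\bs z}{\bs f_{\Lambda(\bs y')}}
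+a_2\ip{\bs y''}{\bs X(x,\bs z)}
\end{equation}
is its \emph{score}. The receiver does not know $\bs z$, and so does not
know the code of phase III. It maximizes $S$ over all pairs $(x,\bs z)$
and names the resulting $x$.

\begin{center}
{\large\bf \S\,3. Two competing scenarios and the correlation $\rho$}
\end{center}

If the decision is wrong, then some scenario with the same $\bs y$ and
another message has a score at least as large as the true one. Consider
therefore two scenarios with a common $\bs y$ and different messages,
which we rename $1$ and $2$. Let $\bs z_1,\bs z_2$ be their feedback
words and $S_1,S_2$ their scores. Then
\begin{equation}\label{crit}
\begin{gathered}
\text{if $\min\{S_1,S_2\}\le s$ for all such pairs of scenarios,}\\
\text{the code corrects every fraction $\alpha<\lambda(1-s)$.}
\end{gathered}
\end{equation}

Put $\Lambda=\Lambda(\bs y')$ and, for $i=1,2$,
$$
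u_i=\ip{\bs y'}{\bs c_i},\qquad v_i=\ip{\bs z_i}{\bs f_\Lambda},\qquad
t_i=\ip{\bs y''}{\bs X(i,\bs z_i)},
$$
so that $S_i=a_1u_i+bv_i+a_2t_i$. Let $r=(r_j)$ and $r'=(r'_j)$ be the
weights \eqref{weights} in the first and the second scenario. Denote by
$p=r_2$ and $p'=r'_1$ the weights that the two messages give to each
other. They are nonnegative, and
\begin{equation}\label{pp}
p\ge g_\Lambda(1,2)(v_1-\delta),\qquad
p'\ge g_\Lambda(2,1)(v_2-\delta).
\end{equation}
Indeed, if $v_i\ge\delta$ then $\Lambda$ is heard, and otherwise the
right side is not positive.

Now consider an ideal position, in which the letters $e=(e_j)$ are
independent and uniform on $Q$. Given $e$, let $X$ and $X'$ be drawn
independently by the rule \eqref{rule}: the first for message $1$ with
weights $r$, the second for message $2$ with weights $r'$. Denote
$$
\rho=\E\ip{X}{X'}.
$$
The words $\bs X(1,\bs z_1)$ and $\bs X(2,\bs z_2)$ are obtained position
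by position from at most $2+2KL\le D$ words of the third family. The
first uses $\bs\omega_1$ for its random choice and the second uses
$\bs\omega_2$. Hence their joint empirical distribution is within total
variation distance $3\eps$ of the distribution of $(X,X')$, and their
inner product is at most $\rho+6\eps$. By \eqref{tri},
\begin{equation}\label{ut}
u_1+u_2\le1+2\eps,\qquad t_1+t_2\le1+\rho+6\eps,
\end{equation}
and therefore
\begin{equation}\label{sum}
S_1+S_2\le1-b+b(v_1+v_2)+a_2\rho+8\eps .
\end{equation}
The term $b(v_1+v_2)$ is what the adversary saves by letting the feedback
through. The next lemma shows that $a_2\rho$ can cancel it, whatever
false lists are heard. In the lemma $r$ and $r'$ are arbitrary
nonnegative vectors with $r_1=r'_2=0$.

\medskip

L e m m a \,3. {\it Let $\sum_jr_j\le R$ and $\sum_jr'_j\le R$.}

a) {\it If $p,p'\le1$, then}
\begin{equation}\label{rhoa}
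\rho\le-\frac{p+p'}{2(q-1)}+\frac{3R}{(q-1)^2}.
\end{equation}

b) {\it If $R\le1$, then}
\begin{equation}\label{rhob}
\rho\le-\frac{p+p'}{q-1}+4R^2 .
\end{equation}

c) {\it If $q=2$ and the Euclidean norms of $r$ and $r'$ are at most
$1/5$, then}
\begin{equation}\label{rhoc}
\rho\le-0.8\,(p+p')+0.04001 .
\end{equation}

P r o o f. Let $\ell$ be the load defined by $r$. It does not depend on
$e_1$, since $r_1=0$.

a) We have
$$
\PP(X=X')\le\PP(X=e_1=e_2)+\PP(X=X',\,X\ne e_1)+\PP(X=X',\,X'\ne e_2).
$$
Given $e$ and $X'$, the letter $X$ takes any particular value other than
$e_1$ with probability at most $\ell(e_1)/(q-1)$. Also
$\E\ell(e_1)\le R/q$. So the second term is at most $R/[q(q-1)]$, and the
same holds for the third.

If $e_1=e_2$, then $\ell(e_1)\ge p$, and since $p\le1$ the numerator in
\eqref{rule} is at least $p-\ell(\gamma)$. Summing over $\gamma\ne e_1$
we get $\PP(X\ne e_1|e)\ge p-R/(q-1)$. As $\PP(e_1=e_2)=1/q$, it follows
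that
$$
\PP(X=X')\le\frac{1-p}{q}+\frac{3R}{q(q-1)} .
$$
By symmetry this also holds with $p'$ in place of $p$. Average the two
bounds and use $\rho=[q\PP(X=X')-1]/(q-1)$.

b) Now the minimum with $1$ in \eqref{rule} can be dropped. Thus
$\E(X|e)=e_1+\Delta$, where
$$
\Delta=\frac1{q-1}\sum_{\gamma\ne e_1}
(\ell(e_1)-\ell(\gamma))_+(\gamma-e_1),\qquad\|\Delta\|\le2R .
$$
Average $\Delta$ over $e_1$ with the other letters fixed. Since the
letters of $Q$ sum to zero, the result is
$$
\frac1{2q(q-1)}\sum_{\beta,\gamma}
(\ell(\beta)-\ell(\gamma))(\gamma-\beta)
=-\frac1{q-1}\sum_\beta\ell(\beta)\beta=-\frac1{q-1}\sum_jr_je_j .
$$
Hence $\E\ip{\Delta}{e_2}=-p/(q-1)$. Likewise $\E(X'|e)=e_2+\Delta'$ with
$\|\Delta'\|\le2R$ and $\E\ip{e_1}{\Delta'}=-p'/(q-1)$. It remains to
expand $\rho=\E\ip{e_1+\Delta}{e_2+\Delta'}$.

c) Here $e_j=\pm1$. Put $W=\sum_jr_je_j$ and $W'=\sum_jr'_je_j$. Then
$\ell(e_1)-\ell(-e_1)=e_1W$, and
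$$
G:=\E(X|e)=e_1\bigl[1-2\min\{1,(e_1W)_+\}\bigr].
$$
Without the minimum this expression would be
$$
F=e_1\bigl[1-2(e_1W)_+\bigr]=e_1(1-|W|)-W .
$$
Define $G'$ and $F'$ in the same way from $e_2$ and $W'$. Then
$\rho=\E GG'$.

First we compare $\rho$ with $\E FF'$. The difference $H=F-G$ satisfies
$|H|\le2(|W|-1)_+$. By Hoeffding's inequality, for $\xi\ge0$
$$
\PP(|W|>1+\xi)\le2e^{-12.5(1+\xi)^2}\le2e^{-12.5-25\xi}.
$$
Integration gives $\E|H|\le4e^{-12.5}/25<10^{-6}$ and
$\E H^2\le16e^{-12.5}/625<10^{-6}$. The same holds for $H'=F'-G'$. Since
$|G|,|G'|\le1$,
$$
|\rho-\E FF'|\le\E|H|+\E|H'|+\E|HH'|<10^{-5}.
$$

Next,
$$
\begin{gathered}
\E FF'=\E\bigl[e_2(1-|W|)\cdot e_1(1-|W'|)\bigr]+\E WW'-\\
-\E\bigl[e_1W'(1-|W|)\bigr]-\E\bigl[e_2W(1-|W'|)\bigr].
\end{gathered}
$$
Fix all letters except $e_1,e_2$. Then $W$ depends only on $e_2$, with
coefficient $p$, and $W'$ only on $e_1$, with coefficient $p'$. So the
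two factors in the first term are conditionally independent, and their
conditional means are at most $p$ and $p'$ in absolute value. By the
Cauchy--Schwarz inequality the first two terms together are at most
$$
pp'+\sum_{j\ne1,2}r_jr'_j\le\frac1{25}.
$$
Averaging over $e_1$ shows that the third expectation equals
$p'(1-\E|W|)$. This is at least $0.8p'$, because
$\E|W|\le(\E W^2)^{1/2}\le1/5$. Likewise the fourth expectation is at
least $0.8p$. This proves \eqref{rhoc}. \qquad$\Box$

\begin{center}
{\large\bf \S\,4. Choice of parameters. Lower bounds}
\end{center}

We apply \eqref{crit} three times, once with each part of Lemma 3.

\medskip

{\bf 1. Case of large $\mathbf q$}. Let $q\ge64$, and set
$$
\delta=\frac2{\sqrt q},\qquad\eps=\frac1{q^2},\qquad L=\sqrt q,\qquad
a_2=\frac12-\delta,\qquad b=\frac{a_2}{2(q-1)} .
$$
The receiver lists all messages $j$ with $\ip{\bs y'}{\bs c_j}\ge\delta$.
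By Lemma 2b there are fewer than $L$ of them. For every list put
$g_\Lambda(x,j)=1$ when $j\in\Lambda\setminus\{x\}$. All weights
\eqref{weights} are then at most $1$. Their sum is at most $L$ times the
sum of the values $\ip{\bs z}{\bs f_{\Lambda'}}$ over the heard lists. So
by Lemma 2b we may take $R=2\sqrt q$.

Suppose that one of the two messages, say $2$, is not in $\Lambda$. Then
$u_2<\delta$. Since $1-a_1\ge a_2\ge1/4$ and $\delta/4\ge2b$,
$$
S_2<a_1\delta+b+a_2=\frac12-(1-a_1)\delta+b\le\frac12-b .
$$
If both messages are in $\Lambda$, then \eqref{rhoa} and \eqref{pp} give
$$
a_2\rho\le-b(v_1+v_2-2\delta)+\frac{3\sqrt q}{(q-1)^2},
$$
and by \eqref{sum}
$$
S_1+S_2\le1-b+2b\delta+\frac{3\sqrt q}{(q-1)^2}+8\eps
=1-b+O\bigl(q^{-3/2}\bigr).
$$
We have $b=1/(4q)+O(q^{-3/2})$. So in both cases
$\min\{S_1,S_2\}\le1/2-1/(8q)+O(q^{-3/2})$, and \eqref{crit} yields
\begin{equation}\label{lower}
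\alpha_q\ge\Bigl(1-\frac1q\Bigr)
\Bigl(\frac12+\frac1{8q}-O\bigl(q^{-3/2}\bigr)\Bigr)
=\frac12-\frac3{8q}-O\bigl(q^{-3/2}\bigr).
\end{equation}

\medskip

{\bf 2. Case of arbitrary $\mathbf q$}. Let $0<\eta\le2^{-10}$, and set
$$
\delta=\frac14,\qquad K=L=32,\qquad a_2=\frac15,\qquad
b=\frac{a_2\eta}{q-1}.
$$
Again the receiver lists all $j$ with $\ip{\bs y'}{\bs c_j}\ge\delta$,
which is possible by Lemma 2a. Put $g_\Lambda(x,j)=\eta$ when
$j\in\Lambda\setminus\{x\}$. We may take $R=KL\eta=2^{10}\eta\le1$.

A message outside $\Lambda$ has score less than $a_1/4+b+a_2<2/5+b<0.41$.
If both messages are in $\Lambda$, then \eqref{sum}, \eqref{rhob} and
\eqref{pp} give
$$
S_1+S_2\le1-b+2b\delta+4a_2R^2+8\eps
\le1-\frac{\eta}{10(q-1)}+2^{20}\eta^2+8\eps .
$$
The right side is less than $1$ if first $\eta$ and then $\eps$ are taken
small enough. So \eqref{crit} holds with some $s<1/2$, which proves
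part 2 of the Theorem.

\medskip

{\bf 3. Case $\mathbf{q=2}$}. We may assume $M\ge4$. Set
$$
a_1=0.6928,\quad b=0.0312,\quad a_2=0.276,\quad\delta=10^{-3},\quad
\eps=10^{-11},\quad L=3 .
$$
The receiver lists the three messages with the largest values
$\ip{\bs y'}{\bs c_j}$, in decreasing order of these values. Call the
first member of a list its \emph{leader}. Put
$$
g_\Lambda(x,j)=\begin{cases}
0.1414,& x,j\in\Lambda,\ x\ne j,\\
0.1999,& x\notin\Lambda,\ j\text{ is the leader of }\Lambda,\\
0& \text{otherwise}.
\end{cases}
$$
Then $\sum_jg_\Lambda(x,j)^2<0.03999$ for all $\Lambda$ and $x$. By
\eqref{weights} and Lemma 2a, with $K=2\cdot10^6$,
$$
\sum_jr_j^2\le0.03999\sum_{\Lambda'\ \rm heard}
\ip{\bs z}{\bs f_{\Lambda'}}^2\le0.03999\,(1+4\cdot10^{-5})<\frac1{25}.
$$
So \eqref{rhoc} applies to every pair of scenarios.

Let $u^{(1)}\ge u^{(2)}\ge\dots$ be the values $\ip{\bs y'}{\bs c_j}$ in
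decreasing order. The sum of four of them is at most the average, over
positions, of the absolute value of the sum of the four code letters. For
four independent signs this average is $3/2$. Hence
\begin{equation}\label{four}
u^{(1)}+u^{(2)}+u^{(3)}+u^{(4)}\le\frac32+4\eps .
\end{equation}
Up to exchanging the two messages there are three possibilities.

a) {\sl Both messages are in $\Lambda$}. Note that
$0.8\cdot0.1414\,a_2>b$. Since $p,p'\ge0$, it follows from \eqref{pp}
that $0.8a_2(p+p')\ge b(v_1+v_2-2\delta)$. By \eqref{sum} and
\eqref{rhoc},
$$
S_1+S_2\le1-b+2b\delta+0.04001a_2+8\eps<0.97992 .
$$

b) {\sl Message $1$ is the leader, and $2\notin\Lambda$}. Then
$u_2\le u^{(4)}$, so $u_1+3u_2\le3/2+4\eps$ by \eqref{four}. From
\eqref{ut} and $t_2\le1$ we get $t_1+3t_2\le3+\rho+6\eps$. Also
$\rho\le0.04001-0.15992(v_2-\delta)$ by \eqref{rhoc} and \eqref{pp}.
Therefore
$$
S_1+3S_2\le1.5a_1+b(1+3v_2)
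+a_2\bigl[3.04001-0.15992(v_2-\delta)\bigr]+10\eps .
$$
The right side increases with $v_2$, because $3b>0.15992a_2$. Putting
$v_2=1$ we obtain
$$
S_1+3S_2\le1.0392+0.1248+0.79495+10\eps<1.959 .
$$

c) {\sl Message $1$ is not the leader, and $2\notin\Lambda$}. Then
$u_1+u_2\le u^{(2)}+u^{(4)}\le3/4+2\eps$ by \eqref{four}, and
$$
S_1+S_2\le0.75a_1+2b+1.04001a_2+8\eps<0.87 .
$$

In all three cases $\min\{S_1,S_2\}<0.48996$. By \eqref{crit},
$\alpha_2\ge0.25502$, which proves part 3 of the Theorem.

\begin{center}
{\large\bf \S\,5. Upper bound. End of the proof of Theorem}
\end{center}

In this section the code is arbitrary, with any length and any order of
rounds. We use two attacks. The first is the $q$-ary form of the third
attack of Gupta and Zhang \cite{GZ}. The second begins in the same way,
but then leaves the feedback intact. Put
$$
s=\frac{2(q-1)}{4q-3},\qquad
\alpha^*=\lambda(1-s)=\frac{(q-1)(2q-1)}{q(4q-3)} .
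$$
Then $\alpha^*<s<1/2$ and
\begin{equation}\label{ident}
(1+\lambda)s=2\alpha^* .
\end{equation}
Fix $\eps>0$. For $M$ large enough we shall find two scenarios with the
same $\bs y$ and different messages, each with at most
$(\alpha^*+3\eps)n$ errors. The receiver's decision is wrong in one of
them, so this proves $\alpha_q\le\alpha^*$. We may assume that the code
works in the absence of errors. Then $n\ge\log_qM$, so $n$ is large too.

Let $\tau=\lfloor sn\rfloor$, and let $A$ and $B$ be the numbers of
forward and backward rounds after round $\tau$. For messages $x,x'$ and a
word $\bs z\in Q^B$ introduce three words:

-- $\bs T_x\in Q^\tau$ consists of the letters sent by both parties in
the first $\tau$ rounds, when the message is $x$ and there are no errors;

-- $\bs V_x\in Q^A$ is sent after round $\tau$ by a transmitter that
holds $x$ and receives the backward letters of $\bs T_x$ followed by
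$\bs z$;

-- $\bs U_{x,x'}\in Q^B$ is sent after round $\tau$ by a receiver that
gets the forward letters of $\bs T_x$ followed by $\bs V_{x'}$.

Let $k\ge1+1/\eps$ be an integer. By Ramsey's theorem there is $N$ such
that every colouring of the pairs of an $N$-element set in two colours
has a monochromatic $k$-element subset. Fix any $N$ messages.

The $i$th letter of $\bs U_{x,x'}$ depends on $\bs z$ only through
$z_1,\dots,z_{i-1}$. So for uniformly random $\bs z$ the distance
$d(\bs z,\bs U_{x,x'})$ is binomial with parameters $B$ and $\lambda$. By
Chebyshev's inequality it exceeds $\lambda B+\eps n$ with probability at
most $1/(4\eps^2n)$. Hence for large $n$ we can fix $\bs z$ such that
\begin{equation}\label{dz}
d(\bs z,\bs U_{x,x'})\le\lambda B+\eps n
\end{equation}
for all ordered pairs of the $N$ messages.

By Plotkin's bound, among any $k$ words of length $m\le n$ there are two
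at distance at most $\lambda mk/(k-1)\le\lambda m+\eps n$. Therefore two
of the $N$ messages, say $1$ and $2$, satisfy both inequalities
\begin{equation}\label{dT}
d(\bs T_1,\bs T_2)\le\lambda\tau+\eps n,\qquad
d(\bs V_1,\bs V_2)\le\lambda A+\eps n .
\end{equation}
Otherwise we could colour each pair by an inequality that it violates,
and a monochromatic $k$-element subset would contradict Plotkin's bound.

In scenario $i$ the message is $i$, $i=1,2$. During the first $\tau$
rounds the receiver gets the forward letters of $\bs T_1$ in both
scenarios, and the transmitter in scenario $i$ gets the backward letters
of $\bs T_i$. So the receiver sends the backward letters of $\bs T_1$,
and the transmitter sends the forward letters of $\bs T_i$. These rounds
contain no errors in scenario $1$ and exactly $d(\bs T_1,\bs T_2)$ errors
in scenario $2$. The continuation depends on $B$.

\medskip

{\bf 1. Case $B\le(1-2s)n$}. In both scenarios the transmitter gets
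$\bs z$ and the receiver gets $\bs V_2$. By \eqref{dz} and \eqref{dT},
the number of errors in scenario $1$ is
$$
d(\bs V_1,\bs V_2)+d(\bs z,\bs U_{1,2})\le\lambda(n-\tau)+2\eps n
\le(\alpha^*+2\eps)n+1 .
$$
In scenario $2$ it is
$$
d(\bs T_1,\bs T_2)+d(\bs z,\bs U_{1,2})\le\lambda(\tau+B)+2\eps n
\le(\alpha^*+2\eps)n .
$$

\medskip

{\bf 2. Case $B>(1-2s)n$}. Then $A\le sn+1$. We continue the two
scenarios together, round by round. All backward letters are delivered
correctly. In the first $\min\{A,\lfloor\alpha^*n\rfloor\}$ of the
remaining forward rounds the receiver gets the letter sent in scenario
$2$. In the other forward rounds it gets the letter sent in scenario $1$.
Scenario $1$ then has at most $\alpha^*n$ errors. By \eqref{dT} and
\eqref{ident}, the number of errors in scenario $2$ is at most
$$
\lambda\tau+\eps n+(A-\lfloor\alpha^*n\rfloor)_+
\le(\lambda s+s-\alpha^*+\eps)n+2=(\alpha^*+\eps)n+2 .
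$$

Thus $\alpha_q\le\alpha^*$. Since
$$
\alpha^*=\frac12-\frac1{2q}\cdot\frac{3q-2}{4q-3}
\le\frac12-\frac3{8q},
$$
we get \eqref{upper}. Together with \eqref{lower} it gives \eqref{main},
and the Theorem is proved. \qquad$\Box$

\end{document}
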